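# Joins of curves and homological mirror symmetry for Brieskorn-Pham singularities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a direct proof of the theorem of Futaki and Ueda which identifies the derived Fukaya category of a Brieskorn-Pham polynomial with its graded category of singularities. The vanishing cycles are written as symplectic reductions of products of plane curves. After moving these curves, the only holomorphic polygon to be counted is a constant triangle.

## 1 Introduction

Fix positive integers $p_1,\dots,p_n$ and consider the *Brieskorn-Pham polynomial*

$$f=x_1^{p_1}+\cdots+x_n^{p_n}.$$

Give $x_k$ the weight $1/p_k$. By a *Morsification* of $f$ we mean a polynomial

$$W=f+(\text{terms of weight less than }1)$$

whose critical points are non-degenerate and lie in distinct fibers. The Euclidean Kähler form $\omega=d\lambda$ makes $W$ an exact Lefschetz fibration. A distinguished set of vanishing paths, ordered clockwise at the base point, gives a distinguished basis of vanishing cycles in a smooth fiber. We equip these with gradings and spin structures as usual, and write $\mathfrak{Fuk}\,W$ for the directed $A_\infty$-category over $\mathbb C$ which they form [13].

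Let $\mathfrak A_p$ be the graded category with objects $1,\dots,p$, spanned by the identities and by one morphism $i\to i+1$ of degree one for each $i<p$. We regard

$$\mathfrak A=\mathfrak A_{p_1-1}\otimes\cdots\otimes\mathfrak A_{p_n-1}$$

as a differential graded category with zero differential.

**Theorem 1.1.** *Every Morsification $W$ of $f$ has a distinguished basis of graded vanishing cycles for which $\mathfrak{Fuk}\,W$ is quasi-equivalent to $\mathfrak A$.*

On the algebraic side, the ring $A=\mathbb C[x_1,\dots,x_n]/(f)$ is graded by the abelian group

$$L=\langle \vec x_1,\dots,\vec x_n,\vec c\mid p_1\vec x_1=\cdots=p_n\vec x_n=\vec c\,\rangle,\qquad \deg x_k=\vec x_k.$$

Its *graded category of singularities* $D^{\mathrm{gr}}_{\mathrm{Sg}}(A)$ is the bounded derived category of finitely generated graded modules, modulo perfect complexes.

**Theorem 1.2.** *The triangulated categories $D^{\mathrm{gr}}_{\mathrm{Sg}}(A)$ and $D^b\mathfrak A$ are equivalent.*

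Together the two statements give homological mirror symmetry:

**Theorem 1.3.** *The triangulated categories $D^b\mathfrak{Fuk}\,W$ and $D^{\mathrm{gr}}_{\mathrm{Sg}}(A)$ are equivalent.*

These theorems are due to Futaki and Ueda [4]. The case $n=2$ goes back to Ueda [16] and was reproved by Habermann and Smith [7]. The proof of Theorem 1.1 in [4] is an induction on $n$ through Lefschetz bifibrations. It rests on Seidel's theorem expressing matching cycles as mapping cones [13, Proposition 18.21]. A tensor product formula for general sums of potentials was conjectured by Auroux, Katzarkov and Orlov, who sketched the comparison of morphism spaces [2, Conjecture 1.3 and Proposition 6.3]; theirs is the closest precedent for our approach. There is also a Künneth theorem for partially wrapped Fukaya categories [6], whose use here would require a comparison with the category of vanishing cycles.

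Our proof uses none of these results. It involves no induction on $n$, no exact triangle in Floer theory, and no Floer theory of non-compact Lagrangians. From Floer theory it needs only the definition of the product, Hamiltonian invariance and the index formula. The point is that a fiber of $W=\sum_k w_k(x_k)$ is the symplectic reduction of a level set of $\operatorname{Re}W$, and that the Hamiltonian flow of $\operatorname{Re}W$ acts on each variable separately. Hence $n$ plane curves determine a Lagrangian in the fiber, their *join*, and one can move the join by moving the curves.

The topological description of the Milnor fiber and its vanishing cycles by joins is classical [10, 12, 5]. Detecting a Floer product by a constant triangle is also a known device; see [1] and [15, Lemma 4.2].

Our proof of Theorem 1.2 is a streamlining of known arguments. It uses the objects and the filtration of [4, Section 4], the Koszul matrix factorization as in [3, 14], and a test for fullness in the spirit of [8]. We quote the equivalence between categories of singularities and matrix factorizations, and prove generation directly.

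The paper is arranged as follows. Section 2 constructs joins and recognizes the vanishing cycles among them. Section 3 computes their Floer products and proves Theorem 1.1. Section 4 proves Theorem 1.2. If some $p_k$ equals $1$, then $W$ has no critical point, $\mathfrak A$ is empty and $A$ is a polynomial ring, so all three theorems are trivial. We assume $p_k\ge2$ from now on.

## 2 The vanishing cycles of $w_1(x_1)+\cdots+w_n(x_n)$

Let $W$ be a Morsification and put $r=\max_k|x_k|^{p_k}$. For an index $k$ attaining this maximum,

$$|\partial_kW|=(p_k+o(1))\,r^{1-1/p_k}\qquad(r\to\infty),$$

uniformly when the coefficients of $W$ are bounded. So symplectic parallel transport is defined along every path of regular values, and critical points cannot escape to infinity in families. The following standard fact lets us choose $W$.

**Lemma 2.1.** *If Theorem 1.1 holds for one Morsification, then it holds for all.*

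*Proof.* Morsifications form a Zariski open subset of an affine space, so any two are connected by a smooth path. Carry the base point and the vanishing paths along by an isotopy of the plane which follows the critical values. The graded vanishing cycles then vary smoothly.

Locally in the parameter, choose a ball which contains these cycles and whose boundary is transverse to the fibers. It cuts out a smooth family of Liouville domains, and by the maximum principle the category can be computed in them. Moser's argument identifies their completions by exact symplectomorphisms. Under this identification the cycles move by exact Lagrangian isotopies, hence by Hamiltonian isotopies. So the quasi-equivalence class of the category is locally constant. $\square$

We construct $W$ one variable at a time. Fix $k$ and write $p=p_k$ and $h=h_k=p_{k+1}\cdots p_n$, with $h_n=1$. Take $p$ copies of $\mathbb C$, numbered $0,\dots,p-1$. For each $i=1,\dots,p-1$, slit the copies $i-1$ and $i$ along the ray $\sqrt{-1}\,ih+\mathbb R_{\le0}$ and glue them crosswise.

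The resulting cover of $\mathbb C$ has $p-1$ simple branch points, and its monodromy at infinity is a $p$-cycle. By the Riemann-Hurwitz formula its compactification has genus zero. In a suitable coordinate it is therefore a monic polynomial $w=w_k$ of degree $p$.

Call $s=\operatorname{Re}w$ the *level* and $t=\operatorname{Im}w$ the *height*. The set $\{s>0\}$ is the disjoint union of half-planes $H_0,\dots,H_{p-1}$, one from each copy, and $(s,t)$ are coordinates on each of them. On the component of $\{|t-ih|<h\}$ containing the $i$-th critical point, there is a holomorphic coordinate $u+\sqrt{-1}\,v=(w-\sqrt{-1}\,ih)^{1/2}$, so that

$$s=u^2-v^2,\qquad t=ih+2uv. \tag{2.1}$$

Choose its sign so that $\{u>|v|\}$ lies in $H_i$. The curve $\gamma_i=\gamma_{k,i}=\{v=0\}$ consists of the critical point and two horizontal rays of height $ih$, one in $H_{i-1}$ and one in $H_i$.

The vector field $X_k=\sqrt{-1}\,\overline{w'}$ satisfies

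$$ds(X_k)=0,\qquad dt(X_k)=|w'|^2. \tag{2.2}$$

A *chord of time $\tau\in\mathbb R$* from a curve $\alpha$ to a curve $\beta$ is a trajectory of $X_k$, possibly constant, which lies on $\alpha$ at time $0$ and on $\beta$ at time $\tau$. By (2.2) a chord has a well-defined level. If the level is positive, the chord is a vertical segment in one of the half-planes, and its change in height has the sign of $\tau$.

Now put

$$W=\sum_kw_k(x_k),\qquad M=W^{-1}(n),\qquad N=\{\operatorname{Re}W=n\}=\{s_1+\cdots+s_n=n\}.$$

The critical points of $W$ are non-degenerate and are indexed by

$$I=\{1,\dots,p_1-1\}\times\cdots\times\{1,\dots,p_n-1\}.$$

Their critical values are $\sqrt{-1}\,b_{\boldsymbol i}$, where $b_{\boldsymbol i}=\sum_k i_kh_k$ is strictly increasing for the lexicographic order on $I$. Thus $W$ is a Morsification.

The vector field $X=(X_1,\dots,X_n)$ satisfies $\omega(X,\cdot)=-d\operatorname{Re}W$, so it spans the kernel of $\omega|_N$. Parallel transport along the line $n+\sqrt{-1}\,\mathbb R$ therefore gives a deformation retraction

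$$\rho:N\to M,\qquad \rho^*(\omega|_M)=\omega|_N,$$

whose fibers are the trajectories of $X$ in $N$.

An embedded copy of $\mathbb R$ in the $x_k$-plane is *admissible* if

- $s\to+\infty$ at both ends, and
- its part in $\{s\ge1\}$ consists of two smooth graphs $t=t(s)$, $s\in[1,\infty)$, lying in different half-planes.

An *admissible isotopy* is a smooth isotopy through such curves for which the first condition holds uniformly. The *join* of admissible curves $\alpha_1,\dots,\alpha_n$ is

$$\alpha_1*\cdots*\alpha_n=\rho\big((\alpha_1\times\cdots\times\alpha_n)\cap N\big)\subset M.$$

**Lemma 2.2.** *A join is a closed exact Lagrangian submanifold of $M$, and admissible isotopies of the curves move it by a Hamiltonian isotopy. The common points of $\alpha_1*\cdots*\alpha_n$ and $\beta_1*\cdots*\beta_n$ correspond to the $n$-tuples of chords from $\alpha_k$ to $\beta_k$ which have the same time and whose levels add up to $n$.*

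*Proof.* Let $\Gamma=\alpha_1\times\cdots\times\alpha_n$. Each $s_k$ is proper and bounded below on $\alpha_k$, so $\Gamma\cap N$ is compact. At any of its points some $s_k$ is at least $1$. Then $ds_k\ne0$ on $T\alpha_k$, so $d\operatorname{Re}W\neq0$ on $T\Gamma$. It follows that $\Gamma$ is transverse to $N$ and, since $\Gamma$ is Lagrangian, that $X$ is not tangent to $\Gamma$. Hence $\rho|_{\Gamma\cap N}$ is a Lagrangian immersion.

Suppose the flow of $X$ takes one point of $\Gamma\cap N$ to another in time $\tau$, and choose $k$ with $s_k\ge1$. The $k$-th coordinates of the two points lie on $\alpha_k$, in the same half-plane and at the same level. They are therefore equal, which forces $\tau=0$. So the immersion is an embedding.

The form $\rho^*(\lambda|_M)-\lambda|_N$ is closed and pulls back to zero on $M$, so it is exact. The form $\lambda|_\Gamma$ is exact because $\Gamma$ is contractible. Thus the join is exact.

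In an admissible isotopy, compactness and transversality persist. The joins form an exact Lagrangian isotopy, which is induced by a compactly supported Hamiltonian isotopy of $M$. The last assertion restates the description of the fibers of $\rho$. $\square$

**Lemma 2.3.** *Up to Hamiltonian isotopy, the joins*

$$C_{\boldsymbol i}=\gamma_{1,i_1}*\cdots*\gamma_{n,i_n},\qquad \boldsymbol i\in I,$$

*in lexicographic order form a distinguished basis of vanishing cycles of $W$.*

*Proof.* On the Lagrangian $\prod_k\gamma_{k,i_k}\cong\mathbb R^n$ one has $W=\sqrt{-1}\,b_{\boldsymbol i}+\sum_k u_k^2$. A Lagrangian fibered over a path is preserved by parallel transport, so this is the Lefschetz thimble over the horizontal ray. Hence $C_{\boldsymbol i}$ is the vanishing cycle of the broken line from $\sqrt{-1}\,b_{\boldsymbol i}$ to $n$ with corner $n+\sqrt{-1}\,b_{\boldsymbol i}$.

Sliding the corner down to $n$ deforms this path into a straight segment without crossing a critical value. These segments form a distinguished set, and their clockwise order at $n$ is the order of increasing $b_{\boldsymbol i}$. $\square$

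## 3 Direct description of the Fukaya category

For $\boldsymbol i,\boldsymbol j\in I$, write $\boldsymbol i\to\boldsymbol j$ if $\boldsymbol j-\boldsymbol i$ is a non-zero element of $\{0,1\}^n$. A sequence $(\boldsymbol i^0,\dots,\boldsymbol i^d)$ is a *simplex* if $\boldsymbol i^a\to\boldsymbol i^b$ for all $a<b$.

**Lemma 3.1.** *If $\boldsymbol i<\boldsymbol j$ and $C_{\boldsymbol i}$ meets $C_{\boldsymbol j}$, then $\boldsymbol i\to\boldsymbol j$.*

*Proof.* By Lemma 2.2 there are chords from $\gamma_{k,i_k}$ to $\gamma_{k,j_k}$ with a common time $\tau$. At least one of them raises the height, so $\tau>0$, and then $i_k\le j_k$ for all $k$. If $i_k<j_k$, the $k$-th chord is non-constant, so its endpoints are not critical. It thus lies in a half-plane met by both curves, which gives $j_k=i_k+1$. $\square$

We will move the cycles indexed by a simplex so that any two of them meet in one and the same point. The construction takes place in each variable separately, so we again drop the index $k$.

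**Lemma 3.2.** *Let $i^0\le\cdots\le i^d$ be elements of $\{1,\dots,p-1\}$ with $i^d\le i^0+1$. For every sufficiently small $\delta>0$ there are a point $q$ of level $1$ and curves $\alpha^a$, admissibly isotopic to $\gamma_{i^a}$, with the following properties for all $a<b$:*

1. *$\alpha^a\cap\alpha^b=\{q\}$, and the slope $dt/ds$ at $q$ is greater for $\alpha^a$ than for $\alpha^b$.*
2. *Every chord from $\alpha^a$ to $\alpha^b$ of time $\tau>0$ has level less than $1$.*
3. *Every chord from $\alpha^a$ to $\alpha^b$ of time $\tau\in(-\delta,0)$ has level greater than $1$.*
4. *If $i^a\ne i^b$, then every chord from $\alpha^a$ to $\alpha^b$ has time $\tau>-\delta$.*

*Proof.* We first make the curves disjoint. Put $i=i^0$ and $m=(i+\frac12)h$. Choose

$$-h/2<y_0<\cdots<y_d<h/2$$

with $y_a<0$ if $i^a=i$ and $y_a>0$ if $i^a=i+1$. Let $g$ be a smooth positive function with $2|u|g(u)\le1$, and with equality for $|u|\ge\frac12$. In the coordinates (2.1) around $\gamma_{i^a}$, push this curve linearly to the graph

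$$v=(h/2-|y_a|)\,g(u).$$

This is an admissible isotopy. The new curves lie in $\{t<m\}$ if $i^a=i$ and in $\{t>m\}$ if $i^a=i+1$, and they are pairwise disjoint. In $\{s\ge\frac14\}$ the $a$-th curve consists of two horizontal rays. One lies in $H_i$ at height $m+y_a$. The other lies in $H_{i\pm1}$ at height $m\pm h-y_a$, where $\pm$ is the sign of $y_a$.

Next we make the rays in $H_i$ cross. For $\epsilon>0$, take a smooth function $\chi$ with

$$\chi=1\text{ on }(-\infty,\tfrac12],\qquad \chi>0\text{ on }(-\infty,1),\qquad \chi'(1)=-1,\qquad -\epsilon<\chi<0\text{ on }(1,\infty),$$

whose restriction to $(-\infty,1]$ does not depend on $\epsilon$. Define $\alpha^a$ by replacing the ray $t=m+y_a$ in $H_i$ with the graph

$$t=m+y_a\chi(s).$$

Linear interpolation between the two graphs is an admissible isotopy. Property 1 holds for the point $q=(1,m)$ of $H_i$.

At a level $s\ge1$, the height of $\alpha^b$ minus that of $\alpha^a$ is $(y_b-y_a)\chi(s)\le0$ in $H_i$. It is $y_a-y_b<0$ in any other half-plane met by both curves. This proves property 2.

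Property 3 concerns only the parts of the curves in $\{s\le1\}$, which are compact and independent of $\epsilon$. If it failed for every $\delta$, there would be chords of level at most $1$ whose times are negative and tend to zero. A subsequence would converge to a point of $\alpha^a\cap\alpha^b$, that is, to $q$. But near $q$ and for $s\le1$, the difference in height is $(y_b-y_a)\chi(s)\ge0$, a contradiction. So property 3 holds for all small $\delta$, independently of $\epsilon$. Fix such a $\delta$.

Finally let $i^a\ne i^b$. In $\{s\le1\}\setminus\{q\}$ we have $t<m$ on $\alpha^a$ and $t>m$ on $\alpha^b$, so a chord of negative time has level greater than $1$. It lies in $H_i$, the only half-plane met by both curves, and it changes the height by less than $\epsilon h$. On $\{s\ge1\}$ the speed $|w'|^2$ has a lower bound $c>0$, so $|\tau|<\epsilon h/c$. Taking $\epsilon<c\delta/h$ gives property 4. $\square$

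**Proposition 3.3.** *If $\boldsymbol i\to\boldsymbol j$, then $HF^*(C_{\boldsymbol i},C_{\boldsymbol j})$ is one-dimensional. If $(\boldsymbol i,\boldsymbol j,\boldsymbol l)$ is a simplex, then the product*

$$HF^*(C_{\boldsymbol j},C_{\boldsymbol l})\otimes HF^*(C_{\boldsymbol i},C_{\boldsymbol j})\to HF^*(C_{\boldsymbol i},C_{\boldsymbol l})$$

*is non-zero.*

*Proof.* Given a simplex $(\boldsymbol i^0,\dots,\boldsymbol i^d)$, apply Lemma 3.2 in every variable with the same $\delta$. By Lemma 2.2 we may replace $C_{\boldsymbol i^a}$ with

$$C^a=\alpha^a_1*\cdots*\alpha^a_n.$$

For $a<b$, a point of $C^a\cap C^b$ is a tuple of chords with common time $\tau$ and total level $n$. If $\tau>0$, all levels are less than $1$ by property 2, which is impossible. If $\tau<0$, then property 4, in a variable where $\boldsymbol i^a$ and $\boldsymbol i^b$ differ, gives $\tau>-\delta$. All levels then exceed $1$ by property 3, which is again impossible. Hence $\tau=0$ and

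$$C^a\cap C^b=\{\rho(\boldsymbol q)\},\qquad \boldsymbol q=(q_1,\dots,q_n).$$

To find the tangent spaces, use the linear coordinates $\sigma_k=ds_k$ and $\theta_k=dt_k/|w_k'(q_k)|^2$ on $T_{\boldsymbol q}\mathbb C^n$. In these coordinates

$$\omega=\sum_k d\sigma_k\wedge d\theta_k,\qquad T_{\boldsymbol q}N=\Big\{\sum_k\sigma_k=0\Big\},\qquad X=\sum_k\partial_{\theta_k}.$$

So $d\rho$ identifies $T_{\rho(\boldsymbol q)}M$ with $V\oplus V^*$, where $V=\{\sigma\in\mathbb R^n\mid\sum_k\sigma_k=0\}$. The tangent space of $\prod_k\alpha_k^a$ is the graph of $dQ_a$ for a diagonal quadratic form $Q_a(\sigma)$, and that of $C^a$ is the graph of $d(Q_a|_V)$. By property 1, $Q_a-Q_b$ is positive definite for $a<b$. The intersections are therefore transverse, which proves the first assertion.

Now let $d=2$, and use the complex structure of $M$ with no perturbation. The $C^a$ are exact and all corners lie at $\rho(\boldsymbol q)$. By Stokes' theorem every holomorphic strip or triangle has zero area, and so is constant. It remains to see that the constant triangle is regular.

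Its linearized operator is injective, by the same area argument in the tangent space. To compute the index, shear so that $Q_2=0$ and diagonalize $Q_0|_V$ and $Q_1|_V$ simultaneously. The three tangent spaces become a direct sum of $n-1$ triples of lines $e^{\pi\sqrt{-1}\vartheta_a}\mathbb R\subset\mathbb C$ with

$$\tfrac12>\vartheta_0>\vartheta_1>\vartheta_2=0.$$

Grade the lines by these phases. The intersection of the $a$-th line with the $b$-th has degree $\mu_{ab}=\lfloor\vartheta_b-\vartheta_a\rfloor+1=0$ for $a<b$, and each triple contributes $\mu_{02}-\mu_{01}-\mu_{12}=0$ to the Fredholm index [13, Section 11]. An injective operator of index zero is surjective. So the constant triangle is regular, and the product has coefficient $\pm1$. $\square$

Degrees, signs and higher products need not be computed, because of the following observation.

**Lemma 3.4.** *Let $\mathcal C$ be a cohomologically unital $A_\infty$-category with objects indexed by $I$. Suppose that $H^*\hom(\boldsymbol i,\boldsymbol j)$ is one-dimensional if $\boldsymbol i=\boldsymbol j$ or $\boldsymbol i\to\boldsymbol j$, and is zero otherwise. Suppose also that the product on cohomology is non-zero for every simplex $(\boldsymbol i,\boldsymbol j,\boldsymbol l)$. Then, after shifting its objects, $\mathcal C$ is quasi-equivalent to $\mathfrak A$.*

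*Proof.* The category $\mathfrak A$ satisfies these hypotheses, with $\hom(\boldsymbol i,\boldsymbol j)$ concentrated in degree $|\boldsymbol j|-|\boldsymbol i|$, where $|\boldsymbol i|=\sum_k i_k$. Our simplices are those of the standard triangulation of the box $\prod_k[1,p_k-1]$, which is contractible.

Choose a generator of $H^*\hom_{\mathcal C}(\boldsymbol i,\boldsymbol j)$ for each edge. Since the products are non-zero, the degrees of the generators form a $1$-cocycle with values in $\mathbb Z$. It is a coboundary, so after shifting objects we may assume that the degrees are $|\boldsymbol j|-|\boldsymbol i|$.

By associativity, the ratios of the structure constants of $H^*\mathcal C$ to those of $\mathfrak A$ form a $2$-cocycle with values in $\mathbb C^\times$. This too is a coboundary, so rescaling the generators gives $H^*\mathcal C\cong\mathfrak A$.

Pass to a minimal model of $\mathcal C$. Any composable sequence of morphisms from $\boldsymbol i$ to $\boldsymbol j$ has total degree $|\boldsymbol j|-|\boldsymbol i|$, which is the only degree in which $\hom(\boldsymbol i,\boldsymbol j)$ can be non-zero. The operation $\mathfrak m_r$ has degree $2-r$, so it vanishes for $r\ne2$. $\square$

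By Lemma 3.1 and Proposition 3.3, the directed category of the $C_{\boldsymbol i}$ satisfies the hypotheses of Lemma 3.4. Shifting an object amounts to changing the grading of the cycle. In view of Lemmas 2.1 and 2.3, this proves Theorem 1.1.

## 4 The graded category of singularities

Put $S=\mathbb C[x_1,\dots,x_n]$ and $S_+=(x_1,\dots,x_n)$. Enlarge $L$ to a group $\widehat L$ by adjoining an element $\vec d$ with $2\vec d=\vec c$, and note that

$$\widehat L/\mathbb Z\vec d\cong\mathbb Z/p_1\times\cdots\times\mathbb Z/p_n. \tag{4.1}$$

A *graded matrix factorization* of $f$ is a free $\widehat L$-graded $S$-module $E$ of finite rank, with an endomorphism $d$ of degree $\vec d$ such that $d^2=f$. The two cosets of $L$ give its even and odd parts. Let $\hom^m(E,F)$ be the space of $S$-linear maps of degree $m\vec d$, with differential $\varphi\mapsto d\varphi-(-1)^m\varphi d$. This defines a pretriangulated differential graded category $\mathrm{MF}$.

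We use the equivalence of triangulated categories

$$H^0(\mathrm{MF})\cong D^{\mathrm{gr}}_{\mathrm{Sg}}(A), \tag{4.2}$$

which holds for any non-zero homogeneous potential. It goes back to Eisenbud and Buchweitz. See [9, Theorem 3.10] for $\mathbb Z$-gradings, and [11, Theorem 3.14 and Proposition 3.19] for the equivariant form needed here.

If $P$ is a graded $A$-module, given the zero differential, the same formula defines a complex $\hom(E,P)$. This complex is an exact functor of $P$.

Let $K=S\otimes\Lambda(e_1,\dots,e_n)$ be the Koszul factorization, with

$$\deg e_k=\vec x_k-\vec d,\qquad d=\sum_k\big(x_k\iota_k+x_k^{p_k-1}e_k\big).$$

Here $e_k$ acts by exterior multiplication and $\iota_k$ by contraction. For $\boldsymbol i\in\mathbb Z^n$, let $K_{\boldsymbol i}$ and $\mathbb C_{\boldsymbol i}$ be the twists of $K$ and of $S/S_+$ in which the element $1$ has degree $\sum_k i_k\vec x_k$.

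**Lemma 4.1.** *For every $E$ in $\mathrm{MF}$, the augmentation induces a quasi-isomorphism $\hom(E,K_{\boldsymbol i})\to\hom(E,\mathbb C_{\boldsymbol i})$.*

*Proof.* The map is surjective, so we show that its kernel is acyclic. Decompose the kernel by exterior degree. The only part of the differential which lowers this degree is $\kappa=\sum_k x_k\iota_k$. It is exact on the kernel, because the Koszul complex resolves $S/S_+$ and $E$ is free.

The lowest component of a cocycle is killed by $\kappa$, so it has the form $\kappa\varphi$. Subtracting the coboundary of $\varphi$ raises the lowest exterior degree of the cocycle. After at most $n+1$ steps nothing is left. $\square$

**Lemma 4.2.** *The full subcategory of $\mathrm{MF}$ on the objects $K_{\boldsymbol i}$, $\boldsymbol i\in I$, satisfies the hypotheses of Lemma 3.4.*

*Proof.* Since $dK\subset S_+K$, the complex $\hom(K_{\boldsymbol i},\mathbb C_{\boldsymbol j})$ has zero differential. By (4.1), it has a basis dual to those monomials $e^{\boldsymbol a}=e_1^{a_1}\cdots e_n^{a_n}$, $\boldsymbol a\in\{0,1\}^n$, for which $p_k$ divides $j_k-i_k-a_k$ for all $k$. As $|j_k-i_k-a_k|<p_k$, this means $\boldsymbol a=\boldsymbol j-\boldsymbol i$. Lemma 4.1 now gives the required dimensions.

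The operators

$$\psi_k=\iota_k-x_k^{p_k-2}e_k$$

have degree $\vec d-\vec x_k$. They anticommute with $d$, and $\psi_k\psi_l=-\psi_l\psi_k$ for $k\neq l$. So $\psi^{\boldsymbol a}=\psi_1^{a_1}\cdots\psi_n^{a_n}$ is a cocycle in $\hom(K_{\boldsymbol i},K_{\boldsymbol i+\boldsymbol a})$. It sends $e^{\boldsymbol a}$ to $\pm1$, and hence generates the cohomology. Finally, $\psi^{\boldsymbol b}\psi^{\boldsymbol a}=\pm\psi^{\boldsymbol a+\boldsymbol b}$ whenever $\boldsymbol a+\boldsymbol b\in\{0,1\}^n$. $\square$

**Lemma 4.3.** *The objects $K_{\boldsymbol i}$, $\boldsymbol i\in I$, generate $H^0(\mathrm{MF})$ under shifts and cones.*

*Proof.* By Lemma 4.2 they form an exceptional collection, and by Lemma 4.1 the spaces $H^*\hom(E,K_{\boldsymbol i})$ are finite-dimensional for every $E$. Run through $I$ in increasing order, each time replacing $E$ with the cone of the canonical map

$$E\to H^*\hom(E,K_{\boldsymbol i})^\vee\otimes K_{\boldsymbol i}.$$

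At the end, $\hom(E,K_{\boldsymbol i})$ is acyclic for all $\boldsymbol i\in I$. It suffices to show that such an $E$ is contractible.

Call $\boldsymbol i\in\mathbb Z^n$ *good* if $\hom(E,\mathbb C_{\boldsymbol i})$ is acyclic. This depends only on the residues $i_k\bmod p_k$. By Lemma 4.1 it holds when all these residues are non-zero.

Let $P$ be any twist of $\mathbb C[x_k]/(x_k^{p_k})$, on which the other variables act by zero. We claim that $\hom(E,P)$ is acyclic. A cocycle lifts to a map $\varphi$ from $E$ to the corresponding twist of $\mathbb C[x_k]$, with $\varphi d=x_k^{p_k}\varphi'$ for some $\varphi'$. Composing with $d$ and cancelling $x_k^{p_k}$ gives $\varphi=\varphi'd$, which proves the claim.

The powers of $x_k$ filter $P$ with quotients $\mathbb C_{\boldsymbol i}$, where $i_k$ takes $p_k$ consecutive values and the other entries are fixed. So if all but one of these $p_k$ indices are good, the remaining one is good too. By induction on the number of zero residues, every $\boldsymbol i$ is good.

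By (4.1), this says that $E/S_+E$ is acyclic. Lift a contracting homotopy of it to an endomorphism $\eta$ of $E$ of degree $-\vec d$. The null-homotopic map $d\eta+\eta d$ is the identity modulo $S_+$, so it is invertible by the graded Nakayama lemma. Hence $E$ is contractible. $\square$

If a full subcategory $\mathcal C$ generates a pretriangulated differential graded category under shifts and cones, then the homotopy category of the latter is $D^b\mathcal C$ [13, Section 3]. Lemmas 3.4, 4.2 and 4.3 thus give $H^0(\mathrm{MF})\cong D^b\mathfrak A$. With (4.2) this proves Theorem 1.2, and Theorem 1.3 follows.
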